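\documentclass{amsart}
\usepackage{amssymb}

\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\oq}{\overline{q}}
\newcommand{\ou}{\overline{u}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remnot}{Remark on Notation}

\begin{document}

\title{Contact Spheres and the Maurer--Cartan Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

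\begin{abstract}
We give a short proof of the Geiges--Gonzalo classification of taut
contact spheres on closed $3$-manifolds. The defining conditions are
rewritten as one quaternionic equation $d\theta=\theta\wedge\omega$,
and one application of Stokes' theorem shows that $\omega$ is the
Maurer--Cartan form of~$\SU(2)$. This determines the manifold, the
contact forms and the modulus simultaneously. The flatness of the
associated hyperk\"ahler metric, on which the original proof rests,
becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}
The structures considered here were introduced by Geiges and
Gonzalo~\cite{gego95}. All manifolds are smooth and connected.

\begin{definition}
Three $1$-forms $(\alpha_1,\alpha_2,\alpha_3)$ on a $3$-manifold
constitute a {\bf taut contact sphere} if the $3$-form
\[ (\lambda_1\alpha_1+\lambda_2\alpha_2+\lambda_3\alpha_3)\wedge
(\lambda_1\,d\alpha_1+\lambda_2\,d\alpha_2+\lambda_3\,d\alpha_3)\]
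is nowhere zero and independent of $\lambda\in S^2\subset\R^3$.
\end{definition}

No non-trivial linear combination of the $\alpha_i$ can vanish at a
point, so these forms are a coframe. The $3$-form in the definition
therefore equals $\Lambda\,\alpha_1\wedge\alpha_2\wedge\alpha_3$ for a
nowhere zero function~$\Lambda$.

\begin{definition}
A taut contact sphere is {\bf naturally ordered} if $\Lambda>0$, and
{\bf $2$-normalised} if $\Lambda\equiv 2$. Two taut contact spheres are
{\bf equivalent} if they differ by a diffeomorphism and by
multiplication of all three forms with one positive function.
\end{definition}

Multiplication by a nowhere zero function $v$ preserves tautness and
replaces $\Lambda$ by~$\Lambda/v$. Thus the natural order can always be
achieved by a change of sign, and a naturally ordered taut contact
sphere has exactly one $2$-normalised positive multiple.

The classification on closed manifolds $M$, Theorem~\ref{thm:class}
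below, is the main result of~\cite{gego09}. The proof given there passes
to a hyperk\"ahler metric on $M\times\R$. That metric is shown to be
flat by combining its Ricci-flatness and anti-self-duality with the
signature formula for $M\times S^1$. The developing map and a normal
form for homothetic vector fields then lead to the models on~$S^3$. For
the quotients of $S^3$, the proof refers to the theory of taut contact
circles in~\cite{gego95}, which builds on the classification of complex
surfaces.

A second approach is available from Einstein--Weyl geometry. The
structure equations of a taut contact sphere are those of a special (or
hyper-CR) Einstein--Weyl space, and the compact spaces of this kind were
found by Gauduchon and Tod~\cite{gato98}. Reall~\cite{real03} analysed
the same equations on horizons of supersymmetric black holes;
see~\cite{dgs17} for the dictionary. Here one uses a formula for the
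Ricci tensor and an integration by parts, going back to
Tod~\cite{tod92}, to produce a Killing field. A further argument
identifies the metric as a Berger metric, and for
Theorem~\ref{thm:class} one also has to identify the coframe and the
covering group.

The proof below stays on $M$ and needs no Levi-Civita connection,
Riemannian curvature or complex structure. Its new ingredient is an
explicit $1$-form $\omega$ that turns the structure equations into
$d\theta=\theta\wedge\omega$. Differentiating this equation supplies
everything needed to prove $d\omega=\omega\wedge\omega$, and a primitive
of $\omega$ is the required diffeomorphism with the model. Like both
earlier approaches, we exploit compactness through the vanishing of the
integral of a square. The way this integral is obtained is borrowed from
Bogomolny's argument for monopoles~\cite{bogo76}; see
Remark~\ref{rem:credit}. The quaternionic models and their symmetries
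are taken from~\cite{gego09}.

\section{Statement of results}
We identify $\SU(2)$ with the group $S^3\subset\HH$ of unit quaternions,
and a triple of $1$-forms with the imaginary $1$-form
$\alpha=\bi\alpha_1+\bj\alpha_2+\bk\alpha_3$. Finite subgroups
$\Gamma\subset S^3$ act on $S^3$ from the right; inversion identifies
$S^3/\Gamma$ with the left-quotient $\Gamma\backslash\SU(2)$. For the
group $\Z_m$ generated by $e^{2\pi\bi/m}$, $m\geq 1$, the quotient is
the lens space $L(m,m-1)$. On $S^3$ consider the forms
\[ \eta_\nu=\frac12(dq\cdot\oq-q\cdot d\oq)-\nu\,d(q\bi\oq),
\qquad\nu\in\R.\]

\begin{theorem}[Geiges--Gonzalo]
\label{thm:class}
Let $M$ be a closed $3$-manifold.
\begin{itemize}
\item[(a)] There is a taut contact sphere on $M$ precisely when $M$ is
diffeomorphic to $S^3/\Gamma$ for a finite subgroup $\Gamma\subset S^3$.
\item[(b)] Each $\eta_\nu$ descends to a naturally ordered taut contact
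sphere on $L(m,m-1)$, and every such structure on $L(m,m-1)$ is
equivalent to one of these. The parameters $\nu$ and $\nu'$ give
equivalent structures if and only if $\nu'=\pm\nu$.
\item[(c)] For non-abelian $\Gamma$, the naturally ordered taut contact
spheres on $S^3/\Gamma$ form a single equivalence class, that
of~$\eta_0$.
\item[(d)] The structures in {\rm (b)} and {\rm (c)} are
$\SO(3)$-homogeneous: each rotation of the triple of forms is induced by
a left translation of $S^3/\Gamma$. Hence any two great circles of such
a contact sphere are isomorphic.
\end{itemize}
\end{theorem}

A great circle is understood to be a pair
$(\sum\lambda_i\alpha_i,\sum\lambda_i'\alpha_i)$ with
$\lambda,\lambda'\in\R^3$ orthonormal. Such a pair is a taut contact
circle in the sense of~\cite{gego95}.

Apart from Stokes' theorem, the proof uses three textbook facts.
\begin{itemize}
\item[(F1)] If an $\im\HH$-valued $1$-form $\omega$ on a simply
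connected manifold $N$ satisfies $d\omega=\omega\wedge\omega$, there is
a map $q\co N\to S^3$ with $dq=\omega q$. It is unique up to right
multiplication by a constant in~$S^3$. This is Cartan's application of
the Frobenius theorem~\cite[Chapter~3]{shar97}.
\item[(F2)] A local isometry from a complete Riemannian manifold to a
connected one of the same dimension is a covering map.
\item[(F3)] Isomorphic finite subgroups of $S^3$ are conjugate
in~$S^3$, see~\cite[Section~2.6]{wolf11}.
\end{itemize}

Theorem~\ref{thm:class} is proved in Sections \ref{section:structure}
and~\ref{section:class}. In Section~\ref{section:flat} we deduce two
companion results of~\cite{gego09}.

\begin{corollary}[Global rigidity]
\label{cor:flat}
For a naturally ordered taut contact sphere on a closed $3$-manifold
$M$, the hyperk\"ahler metric on $M\times\R$ with K\"ahler forms
$d(e^t\alpha_i)$ is flat.
\end{corollary}

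\begin{corollary}
\label{cor:circles}
On a closed $3$-manifold, passing to a great circle defines an injection
from the equivalence classes of naturally ordered taut contact spheres
into the set of taut contact circles modulo diffeomorphism, pointwise
scaling and constant rotation.
\end{corollary}

\section{The quaternionic structure equation}
\label{section:structure}
In this section we construct the form $\omega$ and show that, on a
closed manifold, it satisfies the Maurer--Cartan equation.

\begin{remnot}
The triple $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$,
and an unmarked sum is taken over $i=1,2,3$. We put
$(\be_1,\be_2,\be_3)=(\bi,\bj,\bk)$ and
$\mu=\alpha_1\wedge\alpha_2\wedge\alpha_3$. An imaginary $1$-form is
called a coframe if its three components are one.

In a wedge product of $\HH$-valued forms the coefficients are multiplied
in the order written. This product is associative and obeys the usual
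Leibniz rule. We have $\re(\xi\wedge\zeta)=\re(\zeta\wedge\xi)$ if one
of the factors has even degree. For a $1$-form
$\xi=\xi_0+\sum\xi_i\be_i$,
\begin{equation}
\label{eqn:square}
\xi\wedge\xi=2\sum\xi_j\wedge\xi_k\,\be_i ,
\end{equation}
which is imaginary and does not involve~$\xi_0$.
\end{remnot}

\begin{lemma}
\label{lem:structure}
A coframe $\alpha$ on a $3$-manifold is a $2$-normalised taut contact
sphere if and only if
\begin{equation}
\label{eqn:taut}
d\alpha=\im\bigl(\alpha\wedge\alpha\,(1+b)\bigr)
\end{equation}
for an imaginary function $b=\sum b_i\be_i$, which is then unique. In
this case set
\[ \alpha_0=\sum b_i\alpha_i,\qquad\theta=\alpha_0+\alpha,\qquad
\omega=\theta\,(1+b).\]
Then $\omega$ is an imaginary coframe, and
\begin{equation}
\label{eqn:structure}
d\theta=\theta\wedge\omega.
\end{equation}
\end{lemma}

\begin{proof}
The components of (\ref{eqn:taut}) are
\begin{equation}
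\label{eqn:components}
\begin{split}
\tfrac12\,d\alpha_i
&=\alpha_j\wedge\alpha_k+b_k\,\alpha_k\wedge\alpha_i
  -b_j\,\alpha_i\wedge\alpha_j\\
&=\alpha_j\wedge\alpha_k+\alpha_0\wedge\alpha_i.
\end{split}
\end{equation}
Equivalently, $\alpha_i\wedge d\alpha_i=2\mu$ and
$\alpha_j\wedge d\alpha_i=-\alpha_i\wedge d\alpha_j=2b_k\mu$. These are
the conditions for a $2$-normalised taut contact sphere, together with a
formula for~$b$.

We have $\re\omega=\alpha_0-\sum\alpha_ib_i=0$. As $1+b$ is invertible,
$\ker\omega=\ker\theta=0$ at each point, so $\omega$ is a coframe.

Equation (\ref{eqn:components}) gives
$d(\alpha_j\wedge\alpha_k)=4b_i\mu$ and
$\alpha_0\wedge d\alpha_i=2b_i\mu$. Its exterior derivative therefore
reads $0=2b_i\mu+d\alpha_0\wedge\alpha_i$, that is,
\begin{equation}
\label{eqn:real}
d\alpha_0=-2\sum b_i\,\alpha_j\wedge\alpha_k
=\re\bigl(\alpha\wedge\alpha\,(1+b)\bigr).
\end{equation}
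Since $\alpha\wedge\alpha=\theta\wedge\theta$, the sum of
(\ref{eqn:taut}) and (\ref{eqn:real}) is~(\ref{eqn:structure}).
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}
\label{prop:MC}
For a $2$-normalised taut contact sphere on a closed $3$-manifold, the
imaginary forms
\[ F=d\omega-\omega\wedge\omega\qquad\text{and}\qquad
\sigma=db+b\,\omega-\omega\,b\]
vanish identically.
\end{proposition}

\begin{proof}
From $\omega=\theta(1+b)$ and (\ref{eqn:structure}) we get
\begin{equation}
\label{eqn:F}
F=\theta\wedge\bigl(\omega(1+b)-db-(1+b)\omega\bigr)
=-\theta\wedge\sigma,
\end{equation}
so it is enough to prove $\sigma=0$. Define a real $(3\times3)$-matrix
function $S$ by $\sigma_l=\sum_nS_{ln}\alpha_n$. Differentiating
(\ref{eqn:structure}), and then using (\ref{eqn:F})
and~(\ref{eqn:square}), we find
\begin{align*}
0&=\theta\wedge\omega\wedge\omega-\theta\wedge d\omega
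  =-\theta\wedge F=\theta\wedge\theta\wedge\sigma\\
 &=2\Bigl(-\tr S+\sum(S_{kj}-S_{jk})\,\be_i\Bigr)\mu.
\end{align*}
Hence $S$ is symmetric and trace-free.

The definition of $F$ implies $dF=\omega\wedge F-F\wedge\omega$.
Therefore
\begin{align*}
d\re(bF)
&=\re\bigl(db\wedge F+b\,\omega\wedge F-bF\wedge\omega\bigr)\\
&=\re(\sigma\wedge F)=\re(F\wedge\sigma)
 =-\re(\theta\wedge\sigma\wedge\sigma)\\
&=2\sum\alpha_i\wedge\sigma_j\wedge\sigma_k
 =2\sum(S_{jj}S_{kk}-S_{jk}S_{kj})\,\mu\\
&=\bigl((\tr S)^2-\tr(S^2)\bigr)\mu
 =-\Bigl(\sum_{l,n}S_{ln}^2\Bigr)\mu.
\end{align*}
Since $\mu$ is a volume form, Stokes' theorem forces $S=0$.
\end{proof}

\begin{remark}
\label{rem:credit}
In the language of gauge theory, $F$ is the curvature of a connection
and $\sigma$ is the covariant derivative of a Higgs field~$b$. Equation
(\ref{eqn:F}) plays the role of the monopole equation, and
$d\re(bF)=\re(\sigma\wedge F)$ is the identity behind Bogomolny's
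argument. Moreover, $\sigma=L_X\alpha$ for the vector field $X$ with
$\alpha(X)=b$. So $S=0$ says that $X$ is a Killing field of
$\sum\alpha_i^2$, which is the conclusion reached via the Ricci tensor
in \cite{tod92} and~\cite{real03}. Neither interpretation is used below.
\end{remark}

\section{Classification of taut contact spheres}
\label{section:class}
We first describe the models in terms of Lemma~\ref{lem:structure}, and
then integrate the equations $F=0$ and $\sigma=0$.

For $a\in\im\HH$ define a $1$-form on $S^3$ by
\[ \alpha^a=\im\bigl(dq\,(1+a)^{-1}\oq\bigr).\]
From $(1+a)^{-1}=(1-a)/(1+|a|^2)$ and
$\im(dq\,a\oq)=\frac12\,d(qa\oq)$ we obtain
\begin{equation}
\label{eqn:eta}
\eta_\nu=(1+4\nu^2)\,\alpha^{2\nu\bi}.
\end{equation}
For $u\in S^3$, the translations $\ell_u(q)=uq$ and $r_u(q)=qu$ satisfy
\begin{equation}
\label{eqn:translations}
\ell_u^*\alpha^a=u\,\alpha^a\,\ou,\qquad
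r_u^*\alpha^a=\alpha^{ua\ou}.
\end{equation}
In particular, $\alpha^a$ descends to $S^3/\Gamma$ whenever the elements
of $\Gamma$ commute with~$a$.

\begin{proposition}
\label{prop:models}
Each $\alpha^a$ is a $2$-normalised taut contact sphere, with
$b=qa\oq$. Conversely, a closed $3$-manifold with a $2$-normalised taut
contact sphere is diffeomorphic, as a pair, to $(S^3/\Gamma,\alpha^a)$
for some $a\in\im\HH$ and some finite subgroup $\Gamma\subset S^3$
whose elements commute with~$a$.
\end{proposition}

\begin{proof}
Put $\theta=dq\,(1+a)^{-1}\oq$, $\alpha=\im\theta$ and $b=qa\oq$. Then
$\theta(1+b)=dq\,\oq$ is an imaginary coframe on~$S^3$. The vanishing of
its real part means $\re\theta=\sum b_i\alpha_i$. Hence
$\ker\alpha=\ker\theta=0$, and $\alpha$ is a coframe. With
$d\oq=-\oq\,dq\,\oq$ we compute
\[ d\theta=\theta\wedge dq\,\oq=\theta\wedge\theta\,(1+b)
=\alpha\wedge\alpha\,(1+b).\]
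The imaginary part of this equation is~(\ref{eqn:taut}), which proves
the first claim.

Now let $\alpha$ be a $2$-normalised taut contact sphere on a closed
manifold~$M$, and lift its data $b,\theta,\omega$ to the universal
cover~$\widetilde M$. Since $F=0$, fact (F1) provides
$q\co\widetilde M\to S^3$ with $dq=\omega q$. This map pulls back the
round metric to $\sum\omega_i^2$, which is complete because it is lifted
from~$M$. By (F2), $q$ is a covering of $S^3$, and so a diffeomorphism.
Next,
\[ d(\oq\,b\,q)=\oq\,(db+b\,\omega-\omega\,b)\,q=\oq\,\sigma q=0.\]
Thus $b=qa\oq$ for a constant $a\in\im\HH$, and
\[ \alpha=\im\bigl(\omega\,(1+b)^{-1}\bigr)
=\im\bigl(dq\,(1+a)^{-1}\oq\bigr)=\alpha^a.\]

A deck transformation preserves $\omega$, so by the uniqueness in (F1)
it has the form $q\mapsto q\gamma$ with $\gamma\in S^3$. It also
preserves $b=qa\oq$, so $\gamma$ commutes with~$a$. These $\gamma$ form
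a subgroup $\Gamma$ with $M=S^3/\Gamma$, and $\Gamma$ is finite because
$\widetilde M$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Proposition~\ref{prop:models}, (\ref{eqn:eta})
and~(\ref{eqn:translations}), the form $\eta_0$ defines a naturally
ordered taut contact sphere on every $S^3/\Gamma$, and each $\eta_\nu$
defines one on $S^3/\Z_m$.

Conversely, any taut contact sphere on $M$ becomes one of the models
$(S^3/\Gamma,\alpha^a)$ of Proposition~\ref{prop:models} after
$2$-normalisation, with $\Gamma\cong\pi_1(M)$. This proves~(a). By
(\ref{eqn:translations}) we are free to conjugate $\Gamma$ and $a$ by
the same unit quaternion. There are two cases.
\begin{itemize}
\item If $a\neq0$, we arrange $a=2\nu\bi$ with $\nu>0$. Then $\Gamma$
lies in the centraliser $\{e^{s\bi}\co s\in\R\}$ of~$\bi$, so
$\Gamma=\Z_m$ with $m=|\pi_1(M)|$.
\item If $a=0$, the form is $\eta_0$, and (F3) allows us to replace
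$\Gamma$ by any prescribed subgroup of $S^3$ isomorphic to~$\pi_1(M)$.
\end{itemize}
This shows that the lists in (b) and (c) are complete.

We have $r_\bj^*\eta_\nu=\eta_{-\nu}$, and $r_\bj$ descends to
$S^3/\Z_m$ since $\bj$ normalises~$\Z_m$. So $\nu$ and $-\nu$ give
equivalent structures. On the other hand, the $2$-normalised multiple of
a taut contact sphere and its function $b$ are unique, so every
equivalence preserves~$b$. For $\eta_\nu$ we have $|b|\equiv2|\nu|$.
Hence $|\nu|$ is an invariant, which finishes the proof of~(b).

Finally, left translations descend to $S^3/\Gamma$, and every rotation
of $\im\HH$ has the form $x\mapsto ux\ou$ with $u\in S^3$. Part (d) now
follows from (\ref{eqn:translations}) and the transitivity of $\SO(3)$
on orthonormal pairs.
\end{proof}

\section{Flat metrics and contact circles}
\label{section:flat}
Both corollaries are computations in the models.

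\begin{proof}[Proof of Corollary~\ref{cor:flat}]
A positive factor $v$ is absorbed by the substitution
$t\mapsto t+\log v$, and flatness can be checked on a cover. So we may
take $\alpha=\alpha^a$ on~$S^3$. Define $Q\co S^3\times\R\to\HH$ by
\[ Q=q\,(1+a)^{-1}e^{(1+a)t/2}.\]
Then $dQ=(\frac12dt+\theta)\,q\,e^{(1+a)t/2}$, so $Q$ is a local
diffeomorphism. By~(\ref{eqn:components}),
\[ -dQ\wedge d\overline Q
=e^t\bigl((dt+2\alpha_0)\wedge\alpha+\alpha\wedge\alpha\bigr)
=d(e^t\alpha).\]
The components of the left-hand side are
$2(dQ_0\wedge dQ_i+dQ_j\wedge dQ_k)$, the standard K\"ahler forms of the
flat metric $2|dQ|^2$. A hyperk\"ahler metric is determined by its three
K\"ahler forms, so the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circles}]
The map is well defined by Theorem~\ref{thm:class}(d). It remains to
recover $|\nu|$ from the great circle $\phi=\alpha_2+\bi\alpha_3$ of
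$\alpha=\alpha^{2\nu\bi}$ on $M=L(m,m-1)$.
Following~\cite[Section~3]{gego16}, we use the Bott invariant. If
$d\phi=\psi\wedge\phi$, then $\int_M\psi\wedge d\psi$ is independent of
the choice of the complex $1$-form~$\psi$, and it does not change when
$\phi$ is multiplied by a nowhere zero complex function. Here $M$ is
oriented by $\alpha_2\wedge d\alpha_2$.

By (\ref{eqn:components}) we can take $\psi=2(\alpha_0+\bi\alpha_1)$,
and (\ref{eqn:real}) gives
\[ \re(\psi\wedge d\psi)=-4(1+4\nu^2)\,\alpha_1\wedge d\alpha_1.\]
According to (\ref{eqn:eta}) we have
$(1+4\nu^2)\alpha_1=\omega_1-\frac12db_1$ on~$M$, and
$\omega_1\wedge d\omega_1$ is twice the round volume form. Hence
\[ \re\int_M\psi\wedge d\psi=-\frac{16\pi^2}{m(1+4\nu^2)},\]
and this number determines~$|\nu|$.
\end{proof}

\end{document}
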